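\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sk}{\mathcal S}
\newcommand{\jm}{j_{\max}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\band}{band}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\poly}{poly}

\title{Testing Cluster Structure Beyond the Cheeger Gap\\ at the Birthday Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Testers for expansion and $k$-clusterability in the bounded degree model accept graphs whose clusters have conductance $\phi$. The published ones reject only graphs that are far from having conductance $O(\phi^2)$. Czumaj, Peng and Sohler (STOC 2015) asked whether their gap is optimal for testers with about $\sqrt n$ queries. We show that it is not. For every fixed $a>0$ there is an $\alpha>0$ such that, for $\phi=n^{-a}$, a tester with $\widetilde O(\sqrt n)\cdot\poly(1/\phi)$ queries distinguishes $(k,\phi)$-clusterable graphs from graphs far from $(k,\phi^{2-\alpha})$-clusterable. The degree of the polynomial is an absolute constant. For general $\phi$ and fixed $\mu>0$, we use $n^{1/2+\mu}\poly(1/\phi)$ queries and obtain the threshold $\phi^{2-\alpha}/\log^2n$ with $\alpha=\Omega(1/\log(2+\log n/\log\frac1\phi))$. The tester simulates a hierarchy of reweighted random walks, and the birthday costs of its levels telescope.
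\end{abstract}

\section{Introduction}

Can one tell that a large network consists of a few well-connected communities by inspecting a small part of it? Property testing in the bounded degree model \cite{GR02} makes this question precise. The input is a graph $G=(V,E)$ with $n$ vertices and maximum degree at most $d$. A query returns the $i$th neighbor of a given vertex, if there is one. The graph is \emph{$\varepsilon$-far} from a property if more than $\varepsilon dn$ edges must be changed to obtain a graph of maximum degree at most $d$ with that property.

The conductance of a set $S$ is $\phi_G(S)=e(S,V\setminus S)/(d|S|)$, and $\phi(G)$ is its minimum over nonempty $S$ with $|S|\le n/2$. Czumaj, Peng and Sohler \cite{CPS15} gave a tester with $\widetilde O(\sqrt n/\phi^2)$ queries for graphs made of at most $k$ clusters of conductance $\phi$. It rejects graphs that are far from having such clusters of conductance $\phi^*\approx\phi^2/\log n$. Their main open problem is to narrow this gap, or to show that it is almost optimal for testers of similar complexity.

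The logarithm is now well understood \cite{CKKMP18}. The square comes from Cheeger's inequality, and it has been part of expansion testing since the subject began \cite{GR00,CS10,KS11,NS10}. We show that it is not inherent, even with close to $\sqrt n$ queries.

\subsection{Our results}

\begin{definition}
$G$ is \emph{$(k,\phi)$-clusterable} if $V$ can be partitioned into at most $k$ sets $C_i$ with $\phi(G[C_i])\ge\phi$.
\end{definition}

As in \cite{CKKMP18}, the outer conductance of the clusters is unrestricted. Our result also holds for the definition of \cite{CPS15}, which bounds it, because Lemma~\ref{lem:cps} allows any such bound. Logarithms are binary. For $0<\phi\le\frac12$ and $1/\log n\le\mu\le\frac12$ put
\[
 D=2+\frac{\log n}{\log(1/\phi)},\qquad \alpha=\frac{c\,\mu^6}{\log(D/\mu)},
\]
where $c>0$ is a small absolute constant.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $0<\varepsilon\le\frac12$. There is an algorithm with $n^{1/2+\mu}\,(dk\log n/(\varepsilon\phi))^{O(1)}$ queries that, with probability at least $\frac23$, accepts every $(k,\phi)$-clusterable graph and rejects every graph that is $\varepsilon$-far from $(k,\phi^*)$-clusterable, provided that
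\[
 \phi^*\le c_{d,k}\,\varepsilon^{26}\,\frac{\phi^{2-\alpha}}{\log^2n}.
\]
Here $c_{d,k}>0$ depends only on $d$ and $k$.
\end{theorem}

For $\phi=n^{-a}$ with $0<a\le\frac12$ fixed, take $\mu=a$. The query complexity is then $\widetilde O(\sqrt n)\poly(1/\phi)$, which has the same form as in \cite{CPS15}, and $\alpha=\Omega(a^6/\log(1/a))$ is a positive constant. For small $a$ this is $n^{1/2+O(a)}$ queries, close to the $\Omega(\sqrt n)$ lower bound of \cite{GR02}.

The theorem follows from a test for pairs of vertices that works on arbitrary graphs.

\begin{theorem}\label{thm:pair}
There is an absolute constant $c'>0$ such that, for $\phi\ge n^{-c'}$ and $0<\eta\le\frac12$, a procedure \textsc{Pair-Test}$(x,y)$ with $d\,n^{1/2+\mu}(\log n/(\eta\phi))^{O(1)}$ queries has the following properties for independent uniform $x,y\in V$.
\begin{enumerate}
\item[(a)] If $\phi(G[C])\ge\phi$ and $|C|\ge\eta n$, then $\Pr[x,y\in C\text{ and it rejects}]\le\eta$.
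\item[(b)] For every partition of $V$ with $m$ edges between the parts,
\[
 \Pr[x,y\text{ lie in different parts and it accepts}]\le\eta+O\Big(\frac{\log^2n}{\eta^5\phi^{2-\alpha}}\cdot\frac m{dn}\Big).
\]
\end{enumerate}
\end{theorem}

In particular, \textsc{Pair-Test} answers most same-cluster queries correctly when there are few clusters, all large, with inner conductance $\phi$ and outer conductance $o(\phi^{2-\alpha}/\log^2n)$. It also applies to the problem of Peng and Shen \cite{PS26}, whose rejection threshold is $\Theta(\phi^2/\log n)$.

\begin{corollary}\label{cor:core}
Fix $d$ and $\rho,\kappa\in(0,1)$. With $n^{1/2+\mu}(\log n/\phi)^{O(1)}$ queries one can distinguish graphs that have an induced subgraph on at least $\rho n$ vertices of conductance at least $\phi$ from graphs that have none on at least $\kappa\rho n$ vertices of conductance at least $c_{\rho,\kappa}\phi^{2-\alpha}/\log^2n$.
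\end{corollary}

\subsection{Comparison with testing expansion and discussion of the gap size}

The case $k=1$ is expansion testing. Czumaj and Sohler \cite{CS10} showed that the collision tester of Goldreich and Ron \cite{GR00} achieves $\phi^*=\Theta(\phi^2/\log n)$. Kale and Seshadhri \cite{KS11} and Nachmias and Shapira \cite{NS10} reached $\phi^*=\Theta(\mu\phi^2)$ with about $n^{1/2+\mu}$ queries, and Chiplunkar et al.\ \cite{CKKMP18} extended this to $k$ clusters. Apers \cite{Ape19} points out that all work on expansion testing has the quadratic gap. It also appears in the recent testers of \cite{DG25,Mel26,PS26}. The lower bound $n^{1/2+\Omega(\phi^*)}$ of \cite{CKKMP18} concerns constant $\phi$ and does not explain the square.

For fixed $\mu,\varepsilon,k,d$, Theorem~\ref{thm:main} improves on these thresholds once $\log(1/\phi)$ exceeds a large constant times $(\log\log n)^2$. The improvement is a power of $1/\phi$ when $\phi$ is polynomially small. The theorem has three limitations. It gives no improvement for constant $\phi$. The exponent $\alpha$ is very small. Finally, we bound only the number of queries, and not the computation between them.

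\subsection{Our techniques}

Replacing a random walk by its $R$th power can multiply the weight of a cut by $R$. It reduces the congestion of a flow only by $\sqrt R$. This mismatch is the Cheeger gap. We construct a modified power that multiplies every cut by only $O(R/K)$, for a large constant $K$, and still reduces congestion by $\Omega(\sqrt R)$. Iterating this $J$ times gains a factor $2^J$. There are three ingredients.

\begin{itemize}
\item \emph{Throttling.} We slow down an edge unless we can certify that walks from its two ends overlap. This changes the walk, so we repeat it for $K$ rounds. A cut edge is charged for its lack of overlap essentially once over all rounds.
\item \emph{Telescoping birthday costs.} Certifying overlap in a region of volume $s$ costs about $\sqrt s$, and the certificates are nested to depth $KJ$. We maintain the invariant that a step of cost about $\sqrt s$ has transition probabilities at most about $1/s$, in a form that collisions can detect. Expensive steps then need to be sampled correspondingly less often.
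\item \emph{A stable time scale.} Regions of very different volumes can be interleaved, and then certificates fail. For a given flow, a monotone potential shows that at most time scales little of the flow is affected.
\end{itemize}

\subsection{Other related work}

Throttling is a local version of multiplicative weights with electrical flows \cite{CKMST11}, in particular of the oblivious routing of Goranci et al.\ \cite{GHRSS23}. Bounding the growth of a cut by a gradient of the heat semigroup goes back to Ledoux \cite{Led94}, and our recursion is in the spirit of M\k{a}dry \cite{Mad10}. Local flow algorithms \cite{OZ14,WFHMR17,LS25} avoid the Cheeger loss under various assumptions, but their cost grows at least linearly with the cluster or demand that they handle. Spectral clustering oracles \cite{GKLMS21,KKW26} work near the birthday bound and assume outer conductance $O(\phi^2)$.

Planting a sample inside an estimator is the pseudo-marginal idea of Andrieu and Roberts \cite{AR09}. We lift flows with the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88}, as in the theory of Markov type \cite{NPSS06}. The similarity graph in the final tester is that of \cite{CPS15}.

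\subsection{Organization of the paper}

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:ana} states its key properties and derives the results. Section~\ref{sec:proofs} proves these properties, and Section~\ref{sec:con} concludes. Two general inequalities are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

A \emph{walk} $Q$ on a finite probability space $(\Omega,\pi)$ is a probability space of directed \emph{edges} $e$, with tail $e^-\sim\pi$ and head $e^+$. It comes with a measure-preserving reversal $e\mapsto\bar e$ that exchanges tail and head. Edges may carry further data. We write $\Pr_x$ and $\E_x$ for conditioning on the tail, and $Q(x,y)=\Pr_x[e^+=y]$. Paths $X_0,e_1,X_1,e_2,\dots$ are stationary unless a start is specified. The edges of $Q^t$ are the paths of length $t$. Norms and inner products refer to $\pi$ or to the edge measure. On $V$, the measure $\pi$ is uniform.

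Put $\nabla f(e)=f(e^-)-f(e^+)$, and let $\|\nabla f\|_{p,Q}$ be its $L^p$ norm. A \emph{flow} is a bounded function $c$ on edges with $c(\bar e)=-c(e)$. Its divergence is $\dv c(x)=\E_xc$, so $\langle\dv c,f\rangle=\frac12\E[c\,\nabla f]$. Its \emph{lift} to $Q^t$ is $c^{(t)}=\frac1t\sum_{i\le t}c(e_i)$. Since $\dv c^{(t)}=\frac1t\sum_{i<t}Q^i\dv c$,
\begin{equation}\label{eq:div}
 \|\dv c^{(t)}\|_\infty\le\|\dv c\|_\infty,\qquad
 |\langle\dv c^{(t)}-\dv c,f\rangle|\le t\,\|\dv c\|_\infty\|\nabla f\|_{1,Q}.
\end{equation}
Unnamed constants $C$ are absolute.

\begin{lemma}\label{lem:mart}
For a flow $c$, let $g(x)=\E_xc^2$ and $Y=\frac1t\sum_{i\le t}\big(c(e_i)^2+g(X_{i-1})+g(X_i)\big)$. Then $\|Y\|_2\le3\|c\|_4^2$, and for every event $F$,
\[
 t^2\,\E[(c^{(t)})^4\one_F]\le C\,(\E Y^2)^{2/3}(\E[Y^2\one_F])^{1/3}.
\]
\end{lemma}

\begin{lemma}\label{lem:ent}
Let $0\le h_0\le H$, $h_t=Q^th_0$, $\delta>0$ and $g_t=\sqrt{h_t+\delta}$. Then
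\[
 \sum_{t\ge0}\E\big(g_t(e^+)-g_{t+1}(e^-)\big)^2\le\|h_0\|_1\ln(1+H/\delta).
\]
If $Q(x,x)\ge\frac14$ for all $x$, then $\sum_t\|\nabla g_t\|_{2,Q}^2$ is at most ten times this bound.
\end{lemma}

\begin{lemma}[{\cite[Lemma 4.5]{CPS15}}]\label{lem:cps}
There are $c_1,c_2>0$, depending only on $d,k$, with the following property. Let $\phi^*\le c_1\varepsilon$, and let $G$ be $\varepsilon$-far from $(k,\phi^*)$-clusterable, possibly with a bound imposed on the outer conductance of clusters. Then $V$ has a partition into $k+1$ sets, each of size at least $\varepsilon^2n/(1152k)$ and conductance at most $c_2\phi^*/\varepsilon^2$.
\end{lemma}

\paragraph{Parameters.} Let $L=1/\phi$ and $\beta=2^{1+\mu}$. Let $C_0\ge1$ be the absolute constant of Lemma~\ref{lem:flow} and $C_1=eC_0$. Set
\begin{gather*}
 K=\lceil14C_1^2\rceil,\quad M=\lceil(K^5/\mu)^6\rceil,\quad u=2\lceil DM\rceil^2,\quad \tau=u^2,\quad T_1=u^6,\quad T=u^{12},\\
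 R=\tau T^M,\qquad J=\Big\lfloor\frac{\log L}{10\log R}\Big\rfloor,\qquad w=\Big\lceil\frac{\mu\log n}J\Big\rceil,\qquad\Gamma=L\,(C_1/\sqrt R)^J,
\end{gather*}
with $w=1$ if $J=0$. We may take $C_0$ large. Then $w\le1+20\mu D\log R\le u$. Also $R^J\le L^{1/10}$ and $2^J\ge\frac12L^\alpha$, because $\log R=O(\mu^{-6}\log(D/\mu))$.

We prove the query bounds with $n^{1/2+O(\mu)}$ and then rescale $\mu$. We may therefore assume that $\mu$ is below a small absolute constant. We also assume $L\le n^{c'}$.

\section{The algorithm}\label{sec:alg}

\subsection{Graded walks}

Let $\jm$ be the least integer at least $\log n$ such that $w$ divides $\jm+1$. A \emph{graded walk} is a walk on $V$ in which each edge has a \emph{rank} $r(e)=r(\bar e)\in\{0,\dots,\jm\}$. The \emph{band} of $e$ is $\lfloor r(e)/w\rfloor$, and $\tp(v)=vw+w-1$ is the largest rank in band $v$.

\begin{definition}\label{def:impl}
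An \emph{$(A,B)$-implementation} of a graded walk specifies, for each rank $j$, a randomized procedure that maps a vertex $x$ to a \emph{sketch} with law $\Sk_j(x)$, using at most $B\beta^j$ queries. A sketch records $j$ and its \emph{root} $x$. A symmetric relation $\sim$, evaluated without queries, says which sketches of equal rank \emph{match}. Each edge carries a tail sketch and a head sketch, which reversal exchanges. We require the following.
\begin{enumerate}
\item[(I1)] Given the tail $x$, the rank $j$, head $y$, tail sketch $\xi$ and head sketch $\zeta$ have the law
\[
 A4^{-j}\,\one[\xi\sim\zeta]\ \Sk_j(x)(d\xi)\,\Sk_j(y)(d\zeta).
\]
\item[(I2)] Given $x$, this tuple can be sampled with at most $B\beta^j$ queries, where $j$ is the rank of the outcome.
\item[(I3)] Put $h^\zeta(x)=\Pr_{\xi\sim\Sk_j(x)}[\xi\sim\zeta]$ and $H(\zeta)=A4^{-j}\sum_xh^\zeta(x)$. Then $\E_{\zeta\sim\Sk_j(y)}H(\zeta)^2\le2$ for all $j,y$.
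\end{enumerate}
\end{definition}

By (I1), $\Pr_x[r(e)=j,\,e^+=y]\le A4^{-j}$ and $\E_{\zeta\sim\Sk_j(y)}H(\zeta)=\Pr_y[r(e)=j]$. By (I2), we can sample an edge \emph{capped at $j$} with $B\beta^j$ queries, reporting failure if its rank exceeds $j$. A \emph{void} sketch matches nothing.

We may specify a symmetric match \emph{probability} $\kappa(\xi,\zeta)$ in place of a relation. To realize it, append a uniform number from $[0,1)$ to each sketch, and declare a match if the sum of the two numbers modulo $1$ is below $\kappa$.

The first graded walk $P_0$ is the lazy walk that takes each incident edge with probability $1/(2d)$. All its ranks are $0$. A sketch is a vertex with its adjacency list, and $\kappa=P_0(x,y)$. This is a $(1,2d)$-implementation.

\subsection{Powers and promotion}\label{sec:pow}

Let $Q$ have an $(A,B)$-implementation. Give a path of length $t$ the maximum rank of its steps. Its \emph{pivot} is a step of that rank closest to the middle, with ties broken by a fair coin.

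A rank-$j$ \emph{path sketch} at $x$ is drawn as follows. Choose $p\in\{1,\dots,t\}$ uniformly and take $p-1$ steps capped at $j$. The sketch is void if a step fails. Otherwise record $p$, the ranks seen, and a rank-$j$ sketch of $Q$ at the endpoint. Two path sketches can match only if their positions sum to $t+1$ and their inner sketches match. They then match with the probability that $p$ is the pivot of the combined rank sequence. By reversibility, (I1) holds for $Q^t$ with $A'=t^2A$.

A \emph{level-$j$ bundle} at $x$ consists of one rank-$j$ path sketch and, if $j>0$, two level-$(j-1)$ bundles, all independent. It contains $2^{j-i}$ path sketches of each rank $i\le j$. (Sketches of rank above $\jm$ are void.)

Given a path of rank $i$, \emph{plant} its two path sketches at uniformly random rank-$i$ positions of bundles at its two ends, and draw all other sketches afresh. For $j\ge i$, let $E_j$ be the number of matching pairs, other than the planted pair, between the two level-$j$ bundles that contain the planted pair. The \emph{promoted power} $Q^{[t]}$ is the walk $Q^t$ with the new rank
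\[
 \min\big(\{j\ge i:E_j>0\}\cup\{\jm\}\big).
\]

\subsection{Throttling}\label{sec:thr}

Let $Q$ be an implemented graded walk, and let $a_v(x)=\Pr_x[\band(e)=v]$. We define walks $W_1,\dots,W_K$ on states $(x,\lambda)$, where the \emph{layer} $\lambda$ is a band or the symbol $\bot$. The stationary measure is $\pi(x,\bot)=\frac1{2n}$ and $\pi(x,v)=\frac{a_v(x)}{2n}$. For a band $v$, define a distribution $p_{x,v}$ on layers by
\[
 p_{x,v}(v')=\tfrac12a_{v'}(x)\ \ (v'<v),\qquad p_{x,v}(v)=\tfrac14a_v(x),\qquad
 p_{x,v}(\bot)=\tfrac12+\tfrac12a_{>v}(x)+\tfrac14a_v(x).
\]
A band-$v$ edge $e$ of $Q$ from $x$ to $y$ gives the following edges of $W_r$, which \emph{traverse} $e$ and have band $v$:
\begin{itemize}
\item a \emph{slow} edge from $(x,\lambda)$ to $(y,\lambda')$, of mass $\frac1{4K}\,p_{x,v}(\lambda)\,p_{y,v}(\lambda')\Pr[de]$;
\item a \emph{fast} edge from $(x,v)$ to $(y,v)$, of mass $\frac18\,a_v(x)\,a_v(y)\,\omega_r(x,y,v)\Pr[de]$.
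\end{itemize}
The remaining mass is on loops of band $0$. The holding probability is at least $\frac12$. The total mass of edges traversing $e$ is at most $\Pr[de]$. The weights are $\omega_1=1$ and $\omega_{r+1}=\omega_r\,o_r$, where $o_r(x,y,v)$ is the success probability of the following test.

Put $\theta=1/(Tu^2)$, $\delta=\theta^5/(4^{w+1}u)$ and $N=\lceil u/\delta\rceil$. A round-$r$ \emph{probe} at $(x,v)$ does the following for each $0\le t<\tau$. It runs $N$ independent $t$-step walks of $W_r$, and aborts any walk that would traverse an edge of band above $v$. At the end of each surviving walk it draws one sketch of $Q$ for each rank in band $v$. If the first walk survives, the probe also samples an edge of $Q$ from its endpoint, capped at $\tp(v)$. If that edge has band $v$, its tail sketch replaces this walk's sketch of the same rank, and its head sketch is the probe's \emph{label} for time $t$.

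The test takes independent probes at $(x,v)$ and $(y,v)$, and picks $t$ and one of the two probes uniformly. Say it picks the probe at $x$. If there is no label, the test fails. Otherwise let $N_x\ge1$ and $N_y$ be the numbers of time-$t$ sketches in the two probes that match the label. The test succeeds with probability $\min\{1,N_y/N_x\}$.

An edge of the walk $Q^\sharp_r$ on $V$ is a \emph{trajectory}. It starts at $x$ in a layer drawn from $\pi(x,\cdot)$, makes $\tau$ steps of $W_r$, one \emph{middle step}, and $\tau$ more steps of $W_r$. The middle step keeps the layer. In layer $\bot$ it traverses an edge of $Q$, and in layer $v$ it traverses an edge of $Q$ conditioned to have band $v$. It is reversible with respect to $\pi$, so $Q^\sharp_r$ is a walk. The rank of a trajectory is $\tp(v)$, where $v$ is the highest band it traverses. Let $Q^\sharp$ be the uniform mixture of $Q^\sharp_1,\dots,Q^\sharp_K$.

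\subsection{The tester}

One \emph{stage} maps a graded walk $P$ to a graded walk $P'$. Put $Q_0=P$ and $Q_{m+1}=Q_m^{[T]}$. Then $P'$ is the uniform mixture of the walks
\[
 (Q_m^\sharp)^{[T^{M-m}]},\qquad 0\le m<M.
\]
Starting from $P_0$, we obtain $P_1,\dots,P_J$. Let $\widehat P$ be the uniform mixture of $P_0$ and $P_J$, with an $(A,B)$-implementation. For a large absolute constant $C$, put
\[
 t_0=\Big\lceil\frac{C\,\Gamma^2\log n}{\eta^4}\Big\rceil,\quad \ell=2t_0\Big\lceil\frac{\jm+2}\eta\Big\rceil,\quad \theta_0=\frac\eta{\ell(\jm+1)},\quad\Lambda=\lceil\theta_0^{-6}\rceil.
\]
Let $j_*$ be the least integer with $4^{j_*}\ge n\ell^2A/\eta$.

\begin{center}
\begin{tabular}{|p{0.9\textwidth}|}\hline
\textsc{Pair-Test}$(x,y)$\\\hline
1. Draw independent level-$j_*$ bundles for $\widehat P^\ell$ at $x$ and at $y$. Let $N^*$ be the number of matching pairs, and record $\ell^2A4^{-j_*}N^*\,\one[N^*\le\Lambda]$.\\
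2. Repeat this $O(\Lambda^2\log(1/\eta))$ times. Accept if the average is at least $3/(32n)$.\\\hline
\textsc{Cluster-Test}\\\hline
1. Sample $s=\lceil1152k\ln(12(k+1))/\varepsilon^2\rceil$ independent uniform vertices.\\
2. Join each pair that \textsc{Pair-Test} accepts, using error parameter $\eta=1/(24ks^2)$.\\
3. Accept if the resulting graph has at most $k$ connected components.\\\hline
\end{tabular}
\end{center}

\section{Analysis of the tester}\label{sec:ana}

\subsection{Key properties}

\begin{lemma}\label{lem:cost}
Every graded walk in the construction has an implementation with $A$ and $B/d$ at most $(n^\mu L)^{O(1)}$. In particular, $A\le n$.
\end{lemma}

The next two lemmas describe the effect of a stage on cuts and on flows.

\begin{lemma}\label{lem:cut}
For every $f:V\to\mathbb R$, we have $\|\nabla f\|_{1,P'}\le(7R/K)\,\|\nabla f\|_{1,P}$.
\end{lemma}

We measure flows by the norm $\|c\|_*=\big(\E[(1-\mu)^{\band(e)}c(e)^4]\big)^{1/4}$. There are at most $2J/\mu$ bands above band $0$ when $J\ge1$, so $\|c\|_2\le e^J\|c\|_*$.

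\begin{lemma}\label{lem:flow}
There is an absolute constant $C_0$, independent of $K$, such that in each stage the following holds. For every flow $c$ on $P$ there is a flow $c'$ on $P'$ with
\begin{gather*}
 \|c'\|_*\le C_0\big(\|c\|_*/\sqrt R+\|\dv c\|_\infty\big),\qquad\|\dv c'\|_\infty\le2\|\dv c\|_\infty,\\
 |\langle\dv c'-\dv c,f\rangle|\le C_0R\,\|\dv c\|_\infty\|\nabla f\|_{1,P}\quad\text{for all }f.
\end{gather*}
\end{lemma}

The last lemma says that a path whose two ends spread out has few extra matches.

\begin{lemma}\label{lem:match}
Let $Q$ have an $(A,B)$-implementation, let $I$ be a set of ranks, and let $0<\vartheta<1$. Consider a path of length $t=bt_1$ with $b\ge3$, and put
\[
 \rho=Q^{t_1}(X_0,X_{t_1}),\qquad\rho'=Q^{t_1}(X_{t-t_1},X_t).
\]
There are events $F_1,F_2,F_3$ with the following properties.
\begin{enumerate}
\item[(i)] $\Pr[F_1\mid X_0]$ and $\Pr[F_2\mid X_t]$ are at most $4t|I|\vartheta$.
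\item[(ii)] For every $\psi:V\to\mathbb R$,
\[
 \E[\psi(X_0)^2\one_{F_3}]\le C\Big(|I|\,\|\psi\|_2^2/b+\max_{i,l\le t}\E(\psi(X_i)-\psi(X_l))^2\Big).
\]
\item[(iii)] Outside these events, if the rank of the path lies in $I$ and is at most $j$, then
\[
 \E[E_j\mid e_1,\dots,e_t]\le2\vartheta^{-3}\,4^jA^{-1}(\rho+\rho').
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of the main results}

We first prove Theorem~\ref{thm:pair}. It suffices to obtain errors $O(\eta)$ and then rescale $\eta$. Let $q(x,y)$ be the expectation of the number recorded by \textsc{Pair-Test}. Sum (I1) for path sketches over all pairs of positions in the two bundles. This gives
\begin{equation}\label{eq:q}
 q(x,y)=\Pr\nolimits_x[X_\ell=y,\ \text{the path has rank}\le j_*,\ E_{j_*}<\Lambda]\le\widehat P^\ell(x,y).
\end{equation}
Each recorded number lies in $[0,\Lambda\eta/n]$. With probability at least $1-\eta$, the average is therefore within less than $1/(32n)$ of $q(x,y)$.

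\subsubsection{Completeness}

Let $\phi(G[C])\ge\phi$ and $|C|\ge\eta n$. Let $b:V\to[-1,1]$ be supported on $C$ and have sum zero. For $S\subseteq C$ we have $|\sum_Sb|\le\min\{|S|,|C\setminus S|\}$. By the max-flow min-cut theorem, $b$ can be routed in $G[C]$ with at most $1/(d\phi)$ on each edge. So $P_0$ has a flow $c_0$ with $\dv c_0=b$ and $|c_0|\le2L$.

Apply Lemma~\ref{lem:flow} $J$ times to obtain $c_J$. Since $R^J\le L^{1/10}$ and $\Gamma\ge L^{0.95}$,
\[
 \|c_J\|_2\le e^J\big(2L(C_0/\sqrt R)^J+C_02^J\big)=O(\Gamma).
\]
By Lemmas~\ref{lem:cut} and~\ref{lem:flow},
\[
 |\langle\dv c_J-b,f\rangle|\le\sum_{i<J}C_0R\,2^iR^i\|\nabla f\|_{1,P_0}=O(\Gamma)\|\nabla f\|_{1,P_0}.
\]
Hence $\langle b,f\rangle\le O(\Gamma)\|\nabla f\|_{2,\widehat P}$. On $C$, take $b$ to be half the centered sign of $f-f_C$, where $f_C$ is the mean of $f$ on $C$. For independent uniform $x,y$, we get
\begin{equation}\label{eq:poin}
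 \E\big[\one_{x,y\in C}\,|f(x)-f(y)|\big]\le O(\Gamma)\,\|\nabla f\|_{2,\widehat P}.
\end{equation}
Projecting on a Gaussian vector extends this to vector-valued $f$, with Euclidean lengths.

Write $p^t_x=\widehat P^t(x,\cdot)$ and $f_t(x)=\big(\sqrt{p_x^t(z)+1/n}\big)_{z\in V}$. Apply Lemma~\ref{lem:ent} to each coordinate. For some $t<t_0$ this gives $\|\nabla f_t\|^2_{2,\widehat P}\le10\ln(1+n)/t_0$. Moreover, $\|p_x^t-p_y^t\|_{\ell_1}\le2\sqrt2\,|f_t(x)-f_t(y)|$, and the left side is nonincreasing in $t$. So \eqref{eq:poin} gives
\[
 \E\big[\one_{x,y\in C}\,\|p_x^{t_0}-p_y^{t_0}\|_{\ell_1}\big]\le\eta^2.
\]
This has two consequences. First, if $\|p_x^{t_0}-p_y^{t_0}\|_{\ell_1}\le1$, then $p_x^{\ell/2}$ and $p_y^{\ell/2}$ share mass at least $\frac12$. By Cauchy--Schwarz, $\widehat P^\ell(x,y)\ge1/(4n)$. This holds for all but $\eta^2n^2$ pairs in $C\times C$. Second, the average of $p_y^{t_0}$ over $y\in C$ is pointwise at most $1/(\eta n)$. Comparing $p^{t_0}_x$ with this average gives
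\[
 \Pr\big[X_0\in C,\ \widehat P^{t_0}(X_0,X_{t_0})>2/(\eta n)\big]\le2\eta.
\]

Apply Lemma~\ref{lem:match} with $t=\ell$, $t_1=t_0$, $\vartheta=\theta_0$, $\psi=1$, and $I$ the set of all ranks. The events $F_1,F_2,F_3$ have probability $O(\eta)$. The rank exceeds $j_*$ with probability at most $\sum_{j>j_*}n\ell^2A4^{-j}\le\eta$. Thus, outside an event of probability $O(\eta)$, a path with both ends in $C$ has $\E[E_{j_*}\mid\text{path}]\le32\theta_0^{-3}\ell^2/\eta^2=O(\eta\Lambda)$. By Markov's inequality and \eqref{eq:q},
\[
 \frac1n\sum_{x,y\in C}\big(\widehat P^\ell(x,y)-q(x,y)\big)=O(\eta).
\]
So $q\ge1/(8n)$ for all but $O(\eta n^2)$ pairs in $C\times C$. This proves Theorem~\ref{thm:pair}(a).

\subsubsection{Soundness}

One step of $P_0$ changes part with probability $m/(dn)$. Apply Lemma~\ref{lem:cut} to the indicators of the parts. A path of $\widehat P^\ell$ then changes part with probability at most $\ell(7R/K)^Jm/(dn)$. Our choice of $K$ gives
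\[
 \Gamma^2(7R/K)^J\le L^22^{-J}\le2\phi^{\alpha-2},
\]
and $\ell=O(\Gamma^2\log^2n/\eta^5)$. By \eqref{eq:q} and Markov's inequality, the fraction of pairs that lie in different parts and have $q>1/(16n)$ is at most $16$ times this probability. This proves Theorem~\ref{thm:pair}(b).

\subsubsection{Query complexity}

A level-$j_*$ bundle costs at most $\sum_{i\le j_*}2^{j_*-i}\ell B\beta^i=O(\ell B\beta^{j_*}/\mu)$ queries. Here $\beta^{j_*}\le(4n\ell^2A/\eta)^{(1+\mu)/2}$. Both $\ell$ and $\Lambda$ are polynomial in $L\log n/\eta$. Lemma~\ref{lem:cost} gives the stated bound and completes the proof of Theorem~\ref{thm:pair}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\phi<n^{-c'}$, the budget allows us to read the whole graph. Otherwise run \textsc{Cluster-Test}.

Suppose $G$ is $(k,\phi)$-clusterable. With probability at least $1-sk\eta-s^2k\eta\ge\frac{11}{12}$, all samples lie in clusters of size at least $\eta n$, and all pairs from a common cluster are joined. The tester then accepts.

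Suppose $G$ is $\varepsilon$-far, and take the partition of Lemma~\ref{lem:cps}. The sample meets all $k+1$ parts with probability at least $\frac{11}{12}$. The probability that two samples from different parts are joined is at most
\[
 s^2\eta+O\big(s^2\eta^{-5}\phi^{\alpha-2}\log^2n\cdot c_2\phi^*/\varepsilon^2\big).
\]
Since $s^2\eta^{-5}\varepsilon^{-2}=O_k(\varepsilon^{-26})$, this is at most $\frac16$ for small $c_{d,k}$. The tester then rejects with probability at least $\frac34$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:core}]
Again assume $\phi\ge n^{-c'}$. Sample a large constant number $s$ of vertices, and join pairs using a small constant $\eta$. Accept if some component has at least $(1+\kappa)\rho s/2$ vertices. Completeness follows from Theorem~\ref{thm:pair}(a).

In the negative case, let $\phi^*$ be the stated threshold. Repeatedly split any part of size at least $\kappa\rho n$ along a cut of conductance below $\phi^*$, and charge the cut to its smaller side. Each vertex is charged at most $1+\log\frac1{\kappa\rho}$ times, so $O(\phi^*dn)$ edges are cut. Merge the parts into $O(1/(\kappa\rho))$ groups, each of size below $\kappa\rho n$. Theorem~\ref{thm:pair}(b) and a Chernoff bound show that the tester rejects.
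\end{proof}

\section{Proofs of central properties}\label{sec:proofs}

\subsection{Implementations: Proof of Lemma~\ref{lem:cost}}

\paragraph{Restoring (I3).} Suppose (I1) and (I2) hold, and (I3) holds with an integer $z$ in place of $2$. Let a new sketch consist of $z$ independent old ones. Let the match probability be the fraction of the $z^2$ pairs that match. Then (I1) holds with the same $A$, and the sampler plants the old pair at uniform positions. The new $H$ is an average of $z$ independent variables, each of mean at most $1$ and second moment at most $z$. So (I3) holds, and $B$ grows by a factor $O(z)$.

\paragraph{Mixtures.} To mix $z$ walks with parameters $A_i\le A$ and $B_i\le B$, let a sketch choose an index $i$ uniformly. Sketches with the same index $i$ whose inner sketches match are matched with probability $A_i/A$. This is a $(zA,B)$-implementation, and $H$ is unchanged.

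\paragraph{Promoted powers.} Path sketches cost at most $tB\beta^j$. Since $Q$ is doubly stochastic, their value of $H$ is at most $t$ times that of the inner sketch.

Use level-$j$ bundles as the rank-$j$ sketches of $Q^{[t]}$. For two such bundles, let $z$ be the number of matching pairs that would receive new rank $j$ if they were the planted pair. Such a pair has rank $j$, or is the only match in one of the four pairs of level-$(j-1)$ sub-bundles. Hence $z\le5$, and we use the match probability $z/5$.

A planted rank-$i$ pair occupies given positions with probability $4^{i-j}$. Summing (I1) for path sketches over ranks and positions therefore gives (I1) for $Q^{[t]}$, with constant $5t^2A$. The sampler grows the two bundles one level at a time and stops at the new rank $j$. It uses $O(tB\beta^j/\mu)$ queries.

The value of $H$ for a bundle is at most the sum, over $i\le j$, of the average value of $H$ on its rank-$i$ path sketches. This sum has mean at most $1$ and variance at most $\sum_i2^{i-j}\cdot2t^2\le4t^2$. After restoring (I3), both $A$ and $B$ have grown by a factor $(t/\mu)^{O(1)}$.

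\paragraph{Sampling $W_r$.} From layer $v'$, with probability $\frac1{4K}$, draw an edge of $Q$. Traverse it if its band exceeds $v'$. If its band equals $v'$, traverse it with probability $\frac12$. Otherwise stay.

From layer $\bot$, with probability $\frac1{4K}$, draw an edge and traverse it. With a further probability $\frac1{8K}$, draw two edges and traverse the one of lower band, preferring the first in a tie. We run these two draws with caps that increase band by band, so we pay only for the lower band. A band-$v$ edge is selected with relative weight $2a_{>v}(x)+a_v(x)$, as $p_{x,v}(\bot)$ requires.

After traversing a band-$v$ edge to $y$, we sample $p_{y,v}$ with coins and one edge from $y$ capped at $\tp(v)$.

For a fast step from layer $v$, with a further probability $\frac14$, draw an edge capped at $\tp(v)$, and then a second such edge from its head. Move if both have band $v$ and the tests of rounds $1,\dots,r-1$ all succeed.

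Thus a step needs only the budget of the larger of the current layer and the band traversed. Each round multiplies the cost of a step by $(K\tau Nw)^{O(1)}$. So a step with budget $v$ costs $(2^wT)^{O(K)}B\beta^{\tp(v)}$ queries.

\paragraph{Sampling $Q_r^\sharp$.} The initial layer is $\bot$ or the band of an edge drawn at $x$, each with probability $\frac12$. Whenever we arrive in a layer $v$, we have just drawn an edge of band $v$ from the current vertex and have used only its band. We store this edge for the middle step.

Every layer $v$ that is visited is entered or left along an edge of band at least $v$, or is the layer of the middle step. So the trajectory traverses an edge of band at least $v$. Its cost is therefore at most $(2^wT)^{O(K)}B\beta^j$, where $j$ is its rank.

\paragraph{Sketches for $Q_r^\sharp$.} Choose as pivot a uniformly random traversed edge of highest band $v$. Exclude a middle step in a layer other than $\bot$, unless it is the only traversed edge. The exclusion is harmless, because the nearest other traversed edge has band at least that layer.

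By reversibility, the probability of a trajectory given its start is a product of three terms. Two are the probabilities of the segments before and after the pivot, each generated from its own end of the trajectory. The third is the mass of the pivot step divided by $n$ times the stationary masses of its two states. If the pivot traverses $e$ from $(x',\lambda)$ to $(y',\lambda')$, the third term is $\Pr_{x'}[de]$ times
\[
 \frac1{4K}\,\frac{p_{x',v}(\lambda)}{n\pi(x',\lambda)}\,\frac{p_{y',v}(\lambda')}{n\pi(y',\lambda')},\qquad\frac{\omega_r(x',y',v)}2,\qquad\text{or}\qquad2
\]
for a slow step, a fast step, or a middle step in $\bot$. Each ratio $p/(n\pi)$ is at most $2$, and a coin with half that bias can be tossed with budget $v$. In the remaining case the trajectory moves only at its middle step. Its probability is then $\frac12\Pr_x[de]$ times the probabilities of holding for $\tau$ steps at $(x,v)$ and at $(y,v)$.

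A sketch of rank $\tp(v)$ guesses the position, type and rank $i$ of the pivot uniformly. It simulates its own segment with budget $v$, and tosses the coin if the type is slow. In the remaining case it simulates $\tau$ steps directly from $(x,v)$. It is void if the coin fails or the outcome is inconsistent with the guess. Otherwise it records the guess, the bands traversed, and a rank-$i$ sketch of $Q$ at the endpoint. For the fast type it also records one probe for each round before $r$. Sketches of other ranks are void.

Two sketches with complementary guesses and matching inner sketches match with a probability that is the product of:
\begin{itemize}
\item half the constant left in the formulas above, namely $\frac1{2K}$, $\frac14$, $1$ or $\frac14$;
\item the probability of that pivot, given the recorded bands;
\item the factor $4^{\tp(v)-i-w}$;
\item for the fast type, the success probabilities of the tests, given the probes.
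\end{itemize}
This gives (I1), with $A$ multiplied by $2\cdot4^w$ times the square of the number of guesses. The sampler has already generated both sketches, including probes conditioned on success. By stationarity, $H$ is at most $(2^w\tau)^{O(1)}$ times its value on the inner sketch, so we can restore (I3).

Altogether, one stage multiplies $A$ and $B$ by $(2^wR)^{O(K)}$. Since $(2^wR)^J\le n^\mu L$, the lemma follows.\qed

\subsection{Extra matches: Proof of Lemma~\ref{lem:match}}

Let $\zeta_p$ and $\xi_p$ be the head and tail sketches of $e_p$. Put $\alpha_p=\sum_xQ^{p-1}(X_0,x)\,h^{\zeta_p}(x)$. Let $F_1$ be the event that one of the following occurs for some $p$:
\begin{enumerate}
\item $t_1\le p\le t$ and $Q^p(X_0,X_p)>\rho/\vartheta$;
\item $\alpha_p>\vartheta^{-1}Q^{p-1}(X_0,X_{p-1})\sum_xh^{\zeta_p}(x)$;
\item $r(e_p)\in I$ and $H(\xi_p)>1/\vartheta$.
\end{enumerate}
Condition on $X_0$ and fix $p$. The first event has probability at most $\vartheta$, because double stochasticity gives $\E[Q^p(X_0,X_p)/\rho]\le1$. For the second, condition also on $\zeta_p$. Then $X_{p-1}$ has law $Q^{p-1}(X_0,x)h^{\zeta_p}(x)/\alpha_p$, so the probability is at most $\vartheta$. For the third, (I1) shows that a rank-$j$ tail sketch at $x$ has law $H(\xi)\Sk_j(x)(d\xi)$. By (I3), the probability is at most $2|I|\vartheta$. Let $F_2$ be the same event for the reversed path. This proves (i).

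Split the path into $b$ blocks of length $t_1$. Let $F_3$ be the event that its rank lies in $I$ and is not attained in any of the blocks $2,\dots,b-1$. Let $G_l$ be the event that the rank of block $l$ lies in $I$ and exceeds the ranks of blocks $l+1,\dots,b-1$. Then $F_3$ is contained in the union of $G_1$ and its reversal. At most $|I|$ of the events $G_1,\dots,G_{b-1}$ occur. By stationarity,
\[
 \E[\psi(X_0)^2\one_{G_1}]\le\E[\psi(X_{(l-1)t_1})^2\one_{G_l}]\le2\E[\psi(X_0)^2\one_{G_l}]+2\E(\psi(X_0)-\psi(X_{(l-1)t_1}))^2.
\]
Averaging over $l$, and treating the reversal in the same way, proves (ii).

For (iii), let the pivot have position $p$ and rank $i$. Then $t_1<p\le t-t_1$. A fresh rank-$i$ path sketch at $X_0$ matches the planted sketch at $X_t$ with probability at most
\[
 \alpha_p\le\vartheta^{-2}\rho\sum_xh^{\zeta_p}(x)\le\vartheta^{-3}\rho\,4^i/A.
\]
There are at most $2^{j-i}$ such sketches. The other side is symmetric. Pairs of two fresh sketches contribute at most $4^jQ^t(X_0,X_t)/(t^2A)\le\vartheta^{-1}4^j\rho/A$ in expectation. Adding these bounds proves (iii).\qed

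\subsection{Cuts: Proof of Lemma~\ref{lem:cut}}

Fix $Q$, a round $r$ and a band $v$, and write $W=W_r$. Let $\nu$ be the measure $\sum_z\sum_{j\text{ in band }v}A4^{-j}\Sk_j(z)$ on sketches. Regard $h^\zeta$ as a function on states, and put $h_t^\zeta=W^th^\zeta$. Starting from a state $\hat x$, make $t$ steps of $W$ and then draw an edge of $Q$. We call its head sketch the \emph{label}. By (I1), the band-$v$ part of the law of the label is $h_t^\zeta(\hat x)\,\nu(d\zeta)$. Let $\tilde h_t^\zeta\le h_t^\zeta$ be the corresponding function for walks that abort above band $v$.

For a fixed sketch $\zeta$, let $N_x$ be binomial with parameters $N$ and $\tilde h_t^\zeta(x,v)$, and define $N_y$ independently in the same way. By (I1) and the exchangeability of the $N$ walks in a probe,
\begin{equation}\label{eq:o}
 o_r(x,y,v)=\frac1\tau\sum_{t<\tau}o_{r,t},\qquad o_{r,t}=\int\frac{\E\min\{N_x,N_y\}}N\,\nu(d\zeta).
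\end{equation}
In particular, $o_{r,t}\le\int\min\{h_t^\zeta(x,v),h_t^\zeta(y,v)\}\,\nu(d\zeta)$. This holds on every graph, however inaccurate the counts may be.

Let $\sigma:V\to\{\pm1\}$ and $g=Q\sigma$, both regarded as functions on states. Then $W^tg$ is the expected value of $\sigma$ at the root of the label. So $|\nabla W^tg|\le2(1-o_{r,t})$ on fast edges, and $|\nabla W^tg|\le2$ on all edges. Consequently,
\[
 \langle\sigma,(I-W^\tau)g\rangle=\sum_{t<\tau}\tfrac12\E_W[\nabla\sigma\,\nabla W^tg]\le\tau\,\E_Q\Big[|\nabla\sigma|\Big(\frac1{4K}+\frac{\omega_r(1-o_r)}8\Big)\Big].
\]
Now $\sum_r\omega_r(1-o_r)=\sum_r(\omega_r-\omega_{r+1})\le1$. The average of the right side over $r$ is therefore at most $(\tau/K)\|\nabla\sigma\|_{1,Q}$.

We have $\|\nabla\sigma\|_{1,W^\tau}=\langle\sigma,(I-W^\tau)\sigma\rangle$ and $\|\sigma-g\|_1\le\|\nabla\sigma\|_{1,Q}$. Adding the contributions of the two halves of a trajectory and its middle step gives
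\[
 \|\nabla\sigma\|_{1,Q^\sharp}\le\big(2(\tau/K+2)+1\big)\|\nabla\sigma\|_{1,Q}\le(7\tau/K)\|\nabla\sigma\|_{1,Q}.
\]
Integration over level sets extends this to real functions. A $t$th power multiplies $\|\nabla f\|_1$ by at most $t$, and $T^m\tau T^{M-m}=R$. The lemma follows.\qed

\subsection{Flows: Proof of Lemma~\ref{lem:flow}}

All constants in this subsection are independent of $K$. Note first that
\begin{equation}\label{eq:lift}
 \|c^{(t)}\|_*\le C\|c\|_*/\sqrt t
\end{equation}
whenever the band assigned to a path is at least the band of each of its steps. To see this, write $(1-\mu)^b=\mu\sum_{v\ge b}(1-\mu)^v$. On paths of band at most $v$, the lift of $c$ equals the lift of $c_{\le v}=c\,\one[\band\le v]$. Now apply Lemma~\ref{lem:mart} to each $c_{\le v}$.

An edge of $Q_m$ contains a path of $P$ of length $T^m$. Let $c_m=c^{(T^m)}$. Call a band-$v$ edge of $Q_m$ from $x$ to $y$ \emph{good} if $a_v(x)>\frac12$, $a_v(y)>\frac12$ and $\omega_K(x,y,v)\ge\frac12$. Otherwise call it \emph{bad}. The main step is to prove
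\begin{equation}\label{eq:bad}
 \frac1M\sum_{m<M}T^{2m}\|c_m\one_{\rm bad}\|_*^4\le CK^{-4}\|c\|_*^4.
\end{equation}

\subsubsection{Most time scales are stable}

Fix a band $v$, and normalize $\|c_{\le v}\|_4=1$. Let $Y_m$ be the function $Y$ of Lemma~\ref{lem:mart} for the flow $c_{\le v}$ and $t=T^m$. It is a reversal-invariant function on the edges of $Q_m$, and $\|Y_m\|_2\le3$. Put
\[
 \Phi_m(b)=\E\big[Y_m^2\,\one[\band\le b]\big],\qquad\epsilon_m=\sum_{b\in\{v-1,v\}}\big(\Phi_m(b)-\Phi_{m+1}(b)\big).
\]
An edge of $Q_{m+1}$, which we call the \emph{parent}, consists of edges $e_1,\dots,e_T$ of $Q_m$. Its band is at least theirs, and $Y_{m+1}$ is the mean of the values $Y_m(e_i)$. Let $Z^b_i=Y_m(e_i)\one[\band(e_i)\le b]$, and let $\bar Z^b$ be the mean of these values. Then
\begin{equation}\label{eq:dec}
 \Phi_m(b)-\Phi_{m+1}(b)=\frac1T\sum_i\E(Z_i^b-\bar Z^b)^2+\E\big[(\bar Z^b)^2\,\one[\band(\text{parent})>b]\big].
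\end{equation}
So $\epsilon_m\ge0$ and $\sum_m\epsilon_m\le18$. Fix $m$, and write $Q=Q_m$, $\epsilon=\epsilon_m$ and $Z(e)=Y_m(e)\one[\band(e)=v]$.

\begin{lemma}\label{lem:env}
There is a function $\psi\ge0$ on $V$ with $\|\psi\|_2\le3$ such that:
\begin{enumerate}
\item[(E1)] $\|\nabla\psi\|_{2,Q}^2+\E[\psi(e^-)^2\one[\band(e)>v]]\le C/T$;
\item[(E2)] $\E(\psi(e^-)-Z(e))^2\le C\epsilon$, and hence $\E[\psi(e^-)^2\one[\band(e)\ne v]]\le C\epsilon$;
\item[(E3)] $\E(\psi(X_i)-\psi(X_l))^2\le C\epsilon$ for $i,l\le T$, and $\E[\psi(X_0)^2\one[\band(\mathrm{parent})>v]]\le C\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_{\le v}$ be the substochastic matrix of the edges of band at most $v$. Put $\psi_0(x)=\E_xZ$ and $\psi=\frac2T\sum_{i<T/2}Q_{\le v}^i\psi_0$. Telescoping gives $\langle\psi,(I-Q_{\le v})\psi\rangle\le36/T$. The left side equals
\[
 \tfrac12\E[(\nabla\psi)^2\one[\band\le v]]+\E[\psi(e^-)^2\one[\band>v]].
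\]
This implies (E1).

Let $Z_i=Z(e_i)=Z_i^v-Z_i^{v-1}$, with mean $\bar Z\le\bar Z^v$. By \eqref{eq:dec},
\[
 \frac1T\sum_i\E(Z_i-\bar Z)^2\le2\epsilon,\qquad\E[\bar Z^2\one[\band(\text{parent})>v]]\le\epsilon.
\]
For $0\le i\le T/2$, put
\[
 R_i=\frac2T\sum_{i<l\le i+T/2}Z_l\,\one[e_{i+1},\dots,e_l\text{ have band}\le v].
\]
The two preceding bounds give $\E(R_i-\bar Z)^2\le C\epsilon$. Some $i\in\{1,\dots,T/2\}$ has $\E(Z_i-\bar Z)^2\le4\epsilon$. Since $\psi(X_i)=\E[R_i\mid e_1,\dots,e_i]$, for this $i$ we have
\[
 \E(Z_i-\psi(X_i))^2+\E(\psi(X_i)-R_i)^2=\E(Z_i-R_i)^2\le C\epsilon.
\]
By stationarity, neither term depends on $i$. The first gives (E2), after reversal. The second gives $\E(\psi(X_i)-\bar Z)^2\le C\epsilon$ for all $i\le T/2$, and reversal extends this to all $i\le T$. This implies (E3).
\end{proof}

\subsubsection{A stable scale has few bad edges}

\begin{lemma}\label{lem:few}
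With $\epsilon'=(\epsilon+1/u)^{1/2}$, we have $\E\big[\psi(e^-)^2\,\one[e\text{ is bad and has band }v]\big]\le CK^2\epsilon'$.
\end{lemma}

\begin{proof}
We consider stationary experiments that visit several uniformly distributed vertices, called \emph{anchors}. An event, or a $[0,1]$-valued variable $G$, is \emph{negligible} if $\E[\psi(X)^2G]=O(\epsilon')$ at an anchor $X$. We can change anchors using
\[
 \E[\psi(X)^2G]\le2\E[\psi(X')^2G]+2\E(\psi(X)-\psi(X'))^2.
\]
By (E3), the last term is $O(\epsilon)$ if $X,X'$ lie on a path of $Q$ of length at most $T$. By (E1), it is $O(\tau^2/T)$ if they are joined by $O(\tau)$ steps of $W_r$ or $Q$. So the choice of anchor does not matter below. An event of conditional probability $O(u^{-1/2})$ given an anchor is negligible.

By (E2), the event $a_v(x)\le\frac12$ is negligible at either end of an edge. It remains to bound the failure probabilities of the tests. Let $j=\tp(v)$ and $\lambda_0=\theta^4A4^{-j}$, where $A$ belongs to the implementation of $Q$.

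\medskip\noindent\emph{Step 1: The event $Q^{T_1}(X_0,X_{T_1})<\lambda_0$ is negligible.}
If $j=\jm$, its probability given $X_0$ is at most $n\lambda_0\le\theta^4$, since $A\le n$. Otherwise apply Lemma~\ref{lem:match} with $t=T$, $t_1=T_1$, $\vartheta=\theta$, and $I$ the ranks of band $v$. The events $F_1,F_2,F_3$ are negligible. By (E2) and (E3), so is the event that the maximum rank of $e_1,\dots,e_T$ lies outside band $v$.

Outside these events, if $\rho,\rho'<\lambda_0$, then $E_j=0$ with conditional probability at least $1-4\theta$. In that case the parent is promoted above band $v$, which is negligible by (E3). All errors so far are $O(\epsilon+1/u)$, so
\[
 \E\big[\psi(X_{T/2})^2\,\one[\rho<\lambda_0,\ \rho'<\lambda_0]\big]=O(\epsilon+1/u).
\]
Given $X_{T/2}$, the two events are independent and have the same probability $p(X_{T/2})$. Thus $\E[\psi^2p]\le3(\E[\psi^2p^2])^{1/2}=O(\epsilon')$, as claimed.

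\medskip
Now fix a round $r$, and use the notation of the proof of Lemma~\ref{lem:cut}. Take a stationary edge $(\hat x,\hat y)$ of $W=W_r$ and a uniform $t\in\{0,\dots,\tau-1\}$. Generate a label $\zeta$ from $\hat x$ with $t$ steps, without aborting. Write $h=h_t^\zeta$.

\medskip\noindent\emph{Step 2: It is negligible that the label is outside band $v$, or that $h(\hat x)<\delta$.}
The first part follows from (E2). For the second, generate the vertex $x$ of $\hat x$ by $i+1$ steps of $Q$ from a uniform vertex $z$, where $i$ is uniform in $\{0,\dots,T_1-1\}$. Put
\[
 \rho_i(x)=\Pr\nolimits_z[\band(e_1)=v,\ X_{i+1}=x],\qquad H_0=4^wA4^{-j},\qquad l=\theta\lambda_0/4.
\]
Then $\rho_i=Q^i\rho_0\le H_0$ and $\delta=l/(uH_0)$. Extend the path from $z$ to length $T_1$. Double stochasticity gives
\[
 \E_z\big[\one[\band(e_1)=v]\,Q^{T_1}(z,X_{T_1})/\rho_i(X_{i+1})\big]\le1.
\]
By Markov's inequality, Step 1 and (E2), outside a negligible event we have $\band(e_1)=v$ and $\rho_i(x)\ge4l$.

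Let $\chi_i=(\sqrt{\rho_i+l}-\sqrt{2l})_+$ and $\chi=\chi_i+\chi_{i+1}$. The support of $\chi$ has at most $2/l$ vertices, and $\rho_i\le16\chi^2$ wherever $\rho_i\ge4l$. Also
\[
 |\nabla\chi(e)|\le|\chi_i(e^+)-\chi_{i+1}(e^-)|+|\chi_i(e^-)-\chi_{i+1}(e^+)|.
\]
By Lemma~\ref{lem:ent}, the average of $n\|\nabla\chi\|_{2,Q}^2$ over $i$ is at most $4\ln(1+H_0/l)/T_1=O(u/T_1)$.

Let $x'$ be the root of the label. It is reached from $x$ in at most $\tau$ steps, and in stationarity each of them traverses an edge $e$ with mass at most $\Pr[de]$. So, given $z$ and $i$,
\begin{align*}
 \Pr[\band(e_1)=v,\ \rho_i(x)\ge4l,\ \chi(x')=0]&\le16\sum_x\E_x(\chi(x)-\chi(x'))^2\\&\le16\tau^2n\|\nabla\chi\|_{2,Q}^2.
\end{align*}
On average over $i$ this is $O(1/u)$. Finally, the sketches rooted in the support of $\chi$ have $\nu$-measure at most $2H_0/l$. Given $z,i,t$ and $\hat x$, the probability of obtaining one of them with $h(\hat x)<\delta$ is at most $2\delta H_0/l=2/u$. This completes Step 2.

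\medskip\noindent\emph{Step 3: The variable $G=(1-h(\hat y)/h(\hat x))_+\,\one[\zeta\text{ in band }v,\ h(\hat x)\ge\delta]$ is negligible.}
Condition on a label $\zeta$ in band $v$. The law of $t$ and of the edge $(\hat x,\hat y)$ is then reweighted by $h_t^\zeta(\hat x)/\|h^\zeta\|_1$. With $g_t=\sqrt{h_t^\zeta+\delta}$, we have $h(\hat x)G^2\le8(\nabla g_t)^2$. By Lemma~\ref{lem:ent},
\[
 \E[G^2\mid\zeta]\le80\ln(1+1/\delta)/\tau=O(1/u).
\]
Taking the root of $\zeta$ as the anchor proves the claim.

\medskip\noindent\emph{Step 4: Aborting is negligible.}
Use a union bound over the at most $\tau$ steps, anchoring each step at its own start. By (E1), the total is $O(\tau^3/T)$.

\medskip
Suppose now that $\hat x=(x,v)$ and $\hat y=(y,v)$. In \eqref{eq:o}, keep only the sketches with $h(\hat x)\ge\delta$. Write $\tilde h=\tilde h_t^\zeta$. For those sketches, the variance of the binomial distribution gives
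\begin{align*}
 \frac{\E(N_x-N_y)_+}N&\le(\tilde h(\hat x)-\tilde h(\hat y))_++\sqrt{2\tilde h(\hat x)/N}\\
 &\le(h(\hat x)-h(\hat y))_++(h(\hat y)-\tilde h(\hat y))+h(\hat x)\sqrt{2/u}.
\end{align*}
So, given $\hat x$ and $\hat y$, the number $1-o_r(x,y,v)$ is at most the sum of the probability in Step 2, the mean of $G$, the probabilities of aborting from $\hat x$ and from $\hat y$, and $\sqrt{2/u}$.

If $e$ has band $v$ and $a_v(x),a_v(y)>\frac12$, its slow copy from $(x,v)$ to $(y,v)$ has mass at least $\Pr[de]/(256K)$. Steps 2--4 therefore give
\[
 \E\big[\psi(x)^2\,\one[\band(e)=v,\ a_v(x),a_v(y)>\tfrac12]\,(1-o_r)\big]=O(K\epsilon').
\]
Since $1-\omega_K\le\sum_{r<K}(1-o_r)$, Markov's inequality finishes the proof.
\end{proof}

Let $F$ be the event that an edge of $Q_m$ is bad and has band $v$. By (E2) and Lemma~\ref{lem:few}, $\E[Y_m^2\one_F]\le CK^2(\epsilon_m+1/u)^{1/2}$. On $F$, the flow $c_m$ equals the lift of $c_{\le v}$. Apply Lemma~\ref{lem:mart}, and use concavity, $\sum_m\epsilon_m\le18$ and $u\ge M$. After undoing the normalization, we obtain
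\[
 \frac1M\sum_{m<M}T^{2m}\E[c_m^4\one_F]\le CKM^{-1/6}\|c_{\le v}\|_4^4.
\]
Multiply by $(1-\mu)^v$ and sum over $v$. We have $\sum_v(1-\mu)^v\|c_{\le v}\|_4^4\le\|c\|_*^4/\mu$ and $M^{1/6}\ge K^5/\mu$. This proves \eqref{eq:bad}.

\subsubsection{Routing in the throttled walk}

Fix $m$ and $r$, and put $b=\dv c_m$. We construct a flow $\tilde c$ on $W_r$ by specifying \emph{currents}, where the current on an edge is its mass times $\tilde c$. Reversed edges carry opposite currents. Let $v(x)$ be the band with $a_{v(x)}(x)>\frac12$, if there is one.

Attach an edge $e$ of $Q_m$ at its end $x$ to the state $(x,v(x))$ if $v(x)$ exists and is at most $\band(e)$. Otherwise attach it to $(x,\bot)$. Send the current $c_m(e)\Pr[de]$ between the two attached states. If $e$ is good, use its fast copy, which has mass at least $\Pr[de]/64$. If $e$ is bad, use its slow copy, which has mass at least $\Pr[de]/(256K)$.

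The net outflow at $(x,v(x))$ is now $z(x)/n$, where
\[
 z(x)=b(x)-\E_x\big[c_m\one[\band<v(x)]\big].
\]
Cancel it by sending current from $(x,\bot)$ to $(x,v(x))$. For each edge $e$ of band $v(x)$ from $x$ to some $y$, send $z(x)\Pr[de]/a_{v(x)}(x)$ along the slow copies
\[
 (x,\bot)\to(y,\bot)\to(x,v(x))
\]
of $e$ and $\bar e$. Edges at $x$ of band below $v(x)$ are bad, and they have larger weight in $\|\cdot\|_*$ than those of band $v(x)$. By Jensen's inequality, the resulting flow satisfies
\[
 \|\tilde c\|_*\le C\big(\|c_m\|_*+K\|c_m\one_{\rm bad}\|_*+K\|b\|_\infty\big).
\]
Its divergence is $2b(x)$ at $(x,\bot)$, and zero at every other state.

Define $c^\sharp$ on a trajectory as the average of $\tilde c$ over its $2\tau$ steps of $W_r$. Both halves of the trajectory are stationary paths, so the proof of \eqref{eq:lift} gives $\|c^\sharp\|_*\le C\|\tilde c\|_*/\sqrt\tau$. Next, $\dv c^\sharp(x)$ is an average of conditional expectations of $\dv\tilde c$ at the states of a trajectory from $x$. Hence $\|\dv c^\sharp\|_\infty\le2\|b\|_\infty$. Since $\langle\dv\tilde c,f\rangle=\langle b,f\rangle$ for functions $f$ on $V$, we also get
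\[
 |\langle\dv c^\sharp-b,f\rangle|\le2(2\tau+1)\|b\|_\infty\|\nabla f\|_{1,Q_m}.
\]

Do this for every $r$, and lift the resulting flow on $Q_m^\sharp$ to its power $T^{M-m}$. By \eqref{eq:lift} and $K\le\sqrt\tau$, the lifted flow has norm at most
\[
 \frac C{\sqrt R}\big(\|c\|_*+KT^{m/2}\|c_m\one_{\rm bad}\|_*\big)+C\|\dv c\|_\infty.
\]
Together these flows form a flow $c'$ on the mixture $P'$. Averaging fourth powers over $m$ and using \eqref{eq:bad} gives the first bound of Lemma~\ref{lem:flow}. The other two follow from the bounds on $\dv c^\sharp$, from \eqref{eq:div} for the two lifts, and from $\|\nabla f\|_{1,Q_m^\sharp}\le7\tau T^m\|\nabla f\|_{1,P}$.\qed

\section{Conclusion}\label{sec:con}

The quadratic gap is not optimal for testing expansion or cluster structure with $\widetilde O(\sqrt n)\poly(1/\phi)$ queries. Our exponent decays like $1/\log D$ for fixed $\mu$, because each constant-factor gain uses a range of time scales that grows with $D$. It is open whether an exponent independent of $D$, or a nearly linear gap, is possible at the birthday bound. For constant $\phi$, we do not know whether the square is necessary.

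\appendix
\section{Tools for reversible walks}

Both lemmas below are variants of standard inequalities. We include their proofs for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
The bound on $\|Y\|_2$ follows from the triangle inequality and Jensen's inequality.

Let $S_i=\sum_{l\le i}\Delta_l$ be a martingale with bounded increments. Put
\[
 v_i=\E[\Delta_i^2\mid\text{past}],\qquad U_i=U_0+\sum_{l\le i}(\Delta_l^2+v_l),\qquad U_i'=U_{i-1}+v_i,
\]
where $U_0>0$ is a constant. We claim that $\E[S_t^6/U_t]\le C\,\E U_t^2$.

For a large constant $C'$,
\[
 (S+\Delta)^6\le(S^6+6S^5\Delta+C'S^4\Delta^2)+C'\Delta^6,
\]
and the expression in parentheses is nonnegative. Divide that expression by the predictable quantity $U_i'\le U_i$, and the last term by $\Delta_i^2\le U_i$. With $S=S_{i-1}$, we get
\[
 \E\Big[\frac{S_i^6}{U_i}\,\Big|\,\text{past}\Big]\le\frac{S^6}{U_{i-1}}+v_i\Big(\frac{C'S^4}{U_i'}-\frac{S^6}{U_i'^2}\Big)+C'\E[\Delta_i^4\mid\text{past}].
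\]
Here we used $1/U_i'\le1/U_{i-1}-v_i/U_i'^2$. The middle term is at most $C'^3v_iU_i'$. Both $\sum_iv_iU_i'$ and $\sum_i\Delta_i^4$ are at most $U_t^2$. Summing over $i$ proves the claim.

Now let $b=\dv c$ and $\Sigma=\sum_ic(e_i)$. The sum $S^+=\sum_i(c(e_i)-b(X_{i-1}))$ is a martingale. The sum $S^-=\sum_i(c(\bar e_i)-b(X_i))$ is a martingale for the reversed path. They satisfy
\[
 2\Sigma=S^+-S^-+b(X_0)-b(X_t).
\]
Since $b^2\le g$, each martingale has $U_t-U_0\le3tY$. Likewise, $b(X_0)^2$ and $b(X_t)^2$ are at most $tY$. Letting $U_0\to0$ gives $\E[\Sigma^6/(tY)]\le Ct^2\E Y^2$, where $0/0=0$. H\"older's inequality now gives
\[
 \E[\Sigma^4\one_F]\le\big(\E[\Sigma^6/(tY)]\big)^{2/3}\big(\E[t^2Y^2\one_F]\big)^{1/3},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
Let $F(h)=(h+\delta)\ln(1+h/\delta)-h$. On $[0,H]$ we have $0\le F(h)\le h\ln(1+H/\delta)$. Put $a=h_t(e^+)+\delta$ and $b=h_{t+1}(e^-)+\delta$, so that $\E[a\mid e^-]=b$. By stationarity,
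\[
 \E F(h_t)-\E F(h_{t+1})=\E[a\ln(a/b)-a+b]\ge\E(\sqrt a-\sqrt b)^2.
\]
Summing over $t$ proves the first claim. If $Q(x,x)\ge\frac14$, then $\|g_t-g_{t+1}\|_2^2\le4\,\E(\sqrt a-\sqrt b)^2$. The second claim follows from
\[
 (\nabla g_t)^2\le2\big(g_t(e^+)-g_{t+1}(e^-)\big)^2+2\big(g_{t+1}(e^-)-g_t(e^-)\big)^2.\qedhere
\]
\end{proof}

\end{document}
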